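\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}_4}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\BX}{\overline{X}}
\newcommand{\BY}{\overline{Y}}
\newcommand{\BZ}{\overline{Z}}
\newcommand{\BV}{\overline{V}}
\newcommand{\BQ}{\overline{Q}}
\DeclareMathOperator{\CH}{CH}
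\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\CHO}{\overline{\CH}}
\newcommand{\ChO}{\overline{\Ch}}

\title{Higher Tits indices of exceptional groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of type $\F$, $\E_6$, $\E_7$ or $\E_8$
over a field $k$. For every isotropic Tits index we give a necessary and
sufficient condition for $G$ to acquire this index over some extension of $k$.
There is no restriction on the characteristic, the Tits algebras or the
$*$-action. For inner groups the $J$-invariant decides every index except one
index of type $\E_7$, which is decided by an invariant built from integral
cycles of codimension $4$. Exactly $12$ sets of higher Tits indices occur for
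anisotropic groups of type $\E_7$, and exactly $10$ for type $\E_8$.
\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over a field $k$. Its Tits index
\cite{Ti66} records which types of parabolic subgroups are defined over $k$.
V.~Petrov and N.~Semenov \cite{PS07} asked for the set $\Omega(G)$ of the
indices of the groups $G_K$, where $K$ runs over all field extensions of $k$.
They called its elements the {\it higher Tits indices} of $G$. For an
orthogonal group this set is the splitting pattern of a quadratic form in the
sense of M.~Knebusch.

For exceptional groups the paper \cite{PS07} computes $\Omega(G)$ in types
$\F$ and ${}^1\E_6$. It also treats type $\E_7$ when the Tits algebras are
trivial and $\mathrm{char}\,k\ne2$. The answer is given in terms of the
$J$-invariant of \cite{PSZ08}.

Several further cases have been studied since then. The projective homogeneous
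varieties whose function field splits $G$ are classified in \cite{PS10},
\cite{PS12}, and the analogue for ${}^2\E_6$ is in \cite{GHZ26}. This decides
the indices whose anisotropic kernel is minimal. S.~Garibaldi, V.~Petrov and
N.~Semenov \cite{GPS16} related the index of a group of type $\E_7$ with
trivial Tits algebras to its Rost invariant. In characteristic $0$ they also
related it, up to extensions of odd degree, to the $J$-invariant. For arbitrary
groups of type $\E_7$ in characteristic $0$, A.~Henke \cite{He23} determined in
most cases how the index and the $J$-invariant change over function fields of
homogeneous varieties.

In the present paper we solve the problem for all groups of types $\F$, $\E_6$,
$\E_7$ and $\E_8$ over all fields. (In type $\mathrm{G}_2$ every isotropic
group is split.) The answer is simplest if the $J$-invariant modulo $p$ is
written as a set $\J_p(G)$ of degrees. For example, a group of type $\E_8$
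acquires an anisotropic kernel of type $\D_4$, $\D_6$ or $\D_7$ if and only if
$\J_2(G)$ contains $3$, $5$ or $6$ respectively.

Two inner indices behave differently from the others. The kernel $\E_7$ in type
$\E_8$ depends on the primes $2$ and $3$ together. The kernel $\D_5\times\A_1$
in type $\E_7$ is not determined by the $J$-invariant and the Tits algebra. It
occurs if and only if the group of cycles of codimension $4$ on the variety of
complete flags, taken modulo rational cycles, has an element of order $4$.

The main results are Theorems~\ref{main} and~\ref{outer}, which give the
criteria for inner and outer groups, and Theorem~\ref{lists}, which lists the
sets $\Omega(G)$ that occur in types $\E_7$ and $\E_8$. To our knowledge the
criteria for $\D_6$, $\D_7$, $\E_7$ in type $\E_8$, for $\D_5\times\A_1$ in type
$\E_7$ and for ${}^2\A_5$ in type ${}^2\E_6$ are new even in characteristic
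$0$. The other entries are known, at least in characteristic $0$, or are close
to results of the papers above. We prove all of them, since the method is
uniform. Our invariants do not decide whether $G$ itself is isotropic; that is
regarded as given.

The proof has two parts. In Section~\ref{secj} we show that the relevant
invariants survive over the function fields of homogeneous varieties. It then
remains to prove that they detect the anisotropy of Levi subgroups. The hardest
case, a Levi subgroup of type $\E_7$, occupies Section~\ref{sece7}. There we
use the coaction of \cite{PS21}, a Chow-theoretic form of A.~Vishik's symmetric
operations \cite{Vi07}, \cite{Ka13}, and E.~Primozic's Steenrod operations in
characteristic $2$ \cite{Pr20}. No machine computation is needed.

\section{Tits' classification and theorems of Springer type}\label{tits}

Simple roots are numbered as in Bourbaki. For a set $\Theta$ of vertices stable
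under the $*$-action, $X_\Theta$ is the variety of parabolic subgroups of type
$\Theta$. The convention is that $X_\Theta(k)\ne\emptyset$ if and only if all
vertices of $\Theta$ are circled. We name an index either by its set of circled
vertices or by the type of its anisotropic kernel, the split index being $1$.
A group is {\it strongly inner} if it is of inner type and its Tits algebras
are trivial.

A variety $X_\Theta$ with a rational point is rational. Hence, among the
elements of $\Omega(G)$ with the same $*$-action as $G$, the index of
$G_{k(X_\Theta)}$ is the smallest one containing $\Theta$. In particular,
\begin{equation}\label{generic}
\Theta\in\Omega(G)\iff\text{the index of }G_{k(X_\Theta)}\text{ is }\Theta.
\end{equation}

We use freely the tables of \cite{Ti66}, all of whose indices exist over
suitable fields, and the description of the Tits algebras of Levi subgroups in
\cite{Ti71}. In type $\E_7$ the Tits algebras at the vertices $1,3,4,6$ are
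trivial. Those at $2,5,7$ have the same Brauer class, which we call the Tits
algebra of $G$.

\begin{rem}[Lifting]\label{lift}
Let $\mathrm{char}\,k>0$, and let $\hat k$ be the fraction field of a Cohen
ring of $k$. Semisimple groups, nonsingular quadratic forms and conics lift to
this ring. By smoothness and properness, the lifted group has the same index
over a finite extension of $\hat k$ as $G$ has over the residue field. Every
finite extension of $k$ is the residue field of an extension of $\hat k$ of the
same degree. Conversely, the residue degree of a finite extension of $\hat k$
divides its degree. So statements about the degrees of points on the varieties
$X_\Theta$ may be proved in characteristic $0$.
\end{rem}

Besides Springer's theorem on quadratic forms we need the following known
results.

\begin{prop}\label{known}
Over any field the following holds.
\begin{enumerate}
\item A strongly inner group of type $\E_6$ which becomes isotropic over an
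extension of degree prime to $3$ is isotropic. In this case the vertices $1$
and $6$ are circled.
\item If the variety $X_7$ of a group of type $\E_7$ has a point of odd degree,
then it has a rational point.
\item An $8$-dimensional form with trivial discriminant and Clifford invariant
of index at most $2$ becomes hyperbolic over an extension of degree at most
$2$.
\item Let $G$ be of type $\E_7$ with the vertex $1$ circled. Suppose that its
Tits algebra is the class of a conic $C$. If $X_6$ has a $k(C)$-point, then it
has a $k$-point.
\end{enumerate}
\end{prop}
\begin{proof}
In characteristic $0$, part 1 is a theorem of Rost (see \cite[\S3]{GS10}), part
2 is \cite[Corollary~3.5]{GS10}, and part 3 is \cite[Example~9.12]{Kn77}.
Remark~\ref{lift} gives the general case.

In part 4 we may assume that $C(k)=\emptyset$. In characteristic $0$ the Levi
subgroup of type $\D_6$ is given by a skew-hermitian form over the quaternion
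algebra of $C$. An anisotropic form of this kind stays anisotropic over $k(C)$
by \cite{PSS01}. In positive characteristic a $k(C)$-point is a morphism
$f\colon C\to X_6$. The tangent bundle of $X_6$ is globally generated, so
$H^1(C,f^*T_{X_6})=0$. Hence $f$ lifts to the Cohen ring together with $C$ and
$G$, and Remark~\ref{lift} applies.
\end{proof}

\begin{lem}\label{parity}
Let $q$ be a nonsingular quadratic form with trivial discriminant and
$\dim q\equiv2\bmod4$. If $q$ becomes hyperbolic over an extension of degree
not divisible by $4$, then $q$ is isotropic.
\end{lem}
\begin{proof}
By Remark~\ref{lift} and Springer's theorem we may assume that $k$ has
characteristic $0$ and no proper extensions of odd degree. If $q$ is
anisotropic, it becomes hyperbolic over a quadratic field extension
$k(\sqrt a)$. Then $q\simeq\langle1,-a\rangle\otimes q'$ with $\dim q'$ odd, so
the discriminant of $q$ is $a$. This is a contradiction.
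\end{proof}

\section{Cycles on projective homogeneous varieties and Steenrod
operations}\label{cycles}

We write $\Ch$ for the Chow ring modulo a prime $p$. For a projective
homogeneous variety $V$ of inner type, $\BV$ is its extension to a splitting
field. The ring $\CH(\BV)$ is torsion free, and together with its Schubert
basis it does not depend on the field. The images $\CHO(V)\subset\CH(\BV)$ and
$\ChO(V)\subset\Ch(\BV)$ of the restriction maps consist of the {\it rational}
cycles. The class of a point on $\BV$ is denoted by $\pt$.

\begin{lem}\label{fibr}
Let $U$ and $X$ be smooth varieties and $z_i\in\CH(U\times X)$ homogeneous
classes. Suppose that for every point $u\in U$ their restrictions span
$\CH(X_{k(u)})$ in codimensions $\le n$. Then the $z_i$ generate the
$\CH(U)$-module $\CH(U\times X)$ in codimensions $\le n$. The same is true if
all groups are taken modulo norms from a fixed separable quadratic extension of
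$k$.
\end{lem}
\begin{proof}
Consider a prime cycle which dominates the closure of a point $u$. Subtract a
suitable combination of the classes $[\overline{\{u\}}]\cdot z_i$, and a norm in
the second case. The result is supported over a proper closed subset of
$\overline{\{u\}}$. Now use induction on the dimension of that subset.
\end{proof}

On a component of the split maximal orthogonal Grassmannian of a
$2n$-dimensional form there are classes $z_1,\dots,z_{n-1}$ such that $2z_i$
is, up to sign, the $i$-th Chern class of the tautological bundle. For $n=7$
they satisfy
\begin{equation}\label{grass}
z_2=z_1^2,\qquad z_4=2z_1z_3-z_2^2,\qquad 2z_3z_5=z_4^2+2z_2z_6
\end{equation}
(see \cite[\S86]{EKM}). For $n=6,7$ the classes $z_3$ and $z_5$ pull back to
the two generators of $\CH(\Spin_{2n})/2$.

For the rest of this section $p=2$. The total Steenrod operation $S=\sum S^i$
on smooth varieties is constructed in \cite{Br03}, and in \cite{Pr20} for
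characteristic $2$. It is a ring automorphism of $\Ch$ which commutes with
pull-backs and field extensions. On $\Ch^d$ the operation $S^d$ is the square,
and $S^i=0$ for $i>d$. One has $S^1S^i=(i+1)S^{i+1}$. On smooth projective
varieties the homological operation $c(-T_V)\cdot S=\sum S_i$ commutes with
push-forwards.

We now divide these operations by $2$, following an idea of \cite{Vi07} and
\cite{Ka13}. Let $V$ be projective homogeneous of inner type, and let $N(V)$ be
the kernel of $\Ch(V)\to\Ch(\BV)$. An integral representative of
$\tau\in N(V)$ restricts to a class $2y\in\CH(\BV)$. The image $\delta(\tau)$
of $y$ in $\Ch(\BV)/\ChO(V)$ depends only on $\tau$. Put
$$\Phi(\tau)=S^{-1}\delta(S\tau)\in\Ch(\BV)/\ChO(V).$$

\begin{lem}\label{phi}
The map $\Phi$ is $\Ch(V)$-linear. It commutes with pull-backs, push-forwards
and field extensions, and hence with correspondences. If $\tau$ has codimension
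$d$, then the components of $S\Phi(\tau)$ of codimension greater than $2d$ are
rational.
\end{lem}
\begin{proof}
The map $\delta$ is clearly linear and commutes with the operations listed.
Linearity of $\Phi$ follows because $S$ is multiplicative. For push-forwards
use also that $c(-T_V)$ is defined over $k$. The last assertion holds because
$S\Phi(\tau)=\delta(S\tau)$ and $S^i\tau=0$ for $i>d$.
\end{proof}

Suppose that $V$ has no points of odd degree. For $\alpha\in\Ch_i(V)$ put
$\eta(\alpha)=\frac12\deg S_i(\alpha)\in\ff_2$. This is the number from Rost's
degree formula.

\begin{lem}\label{eta}
For homogeneous $\tau\in N(V)$ we have $\eta(\tau)=\deg\Phi(\tau)$. For
$\alpha\in\Ch_7(V)$ we have $\eta(S_6\alpha)=\eta(\alpha)$.
\end{lem}
\begin{proof}
By definition $\eta(\tau)=\deg\bigl(c(-T_V)\,S\Phi(\tau)\bigr)$, and pushing
forward to a point gives $\deg\Phi(\tau)$. Put $c_j=c_j(-T_V)$. Then
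$S_1=S^1+c_1$ and $S^1c_j=c_1c_j+(j+1)c_{j+1}$. Therefore
$S_1S_6=\sum_{i+j=7}(i+j)c_jS^i=S_7$.
\end{proof}

\section{$J$-invariant}\label{secj}

Let $G$ be the twist of a split semisimple group $G_0$ by a $G_0$-torsor $E$,
and let $Z=E/B$ be its variety of complete flags. Unless stated otherwise $G_0$
is adjoint. The image of the characteristic map
$c\colon S(\widehat T)\to\CH(\BZ)$ is denoted by $\mathcal C$, as is its image
in $\Ch(\BZ)$. It consists of rational cycles. By \cite{Kc85},
$$\Ch(G_0)=\ff_p[e_{d_1},\dots,e_{d_r}]/(e_{d_1}^{p^{k_1}},\dots,
e_{d_r}^{p^{k_r}}),\qquad \deg e_d=d.$$
The pull-back $\Ch(\BZ)\to\Ch(G_0)$ is onto. We write $x_d$ for a lift of
$e_d$, and $R(E)$ for the image of $\ChO(Z)$. The $J$-invariant of \cite{PSZ08}
is the tuple $(j_1,\dots,j_r)$, where $j_i\le k_i$ is least such that
$e_{d_i}^{p^{j_i}}$ is zero or is the leading monomial of an element of $R(E)$.
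As in Vishik's original definition for quadrics, we record it as a set:
$$\J_p(G)=\{d_ip^m\mid 1\le i\le r,\ 0\le m<j_i\}.$$

In the exceptional types the $d_i$ are distinct. Thus $d_i\in\J_p(G)$ if and
only if all elements of $R^{d_i}(E)$ are decomposable in $\Ch(G_0)$. In type
$\E_8$ we have $6\in\J_2(G)$ if and only if $R^i(E)=0$ for $0<i\le6$.

We use the following facts from \cite[\S\S4--6]{PSZ08}.
\begin{itemize}
\item[(J1)] The ring $\Ch(\BZ)$ is free over $\mathcal C$ on the monomials
$\prod x_{d_i}^{m_i}$ with $m_i<p^{k_i}$. It is free over $\ChO(Z)$ on those
with $m_i<p^{j_i}$.
\item[(J2)] The upper motive of $Z$ has Poincar\'e polynomial
$\prod_{d\in\J_p(G)}\frac{t^{pd}-1}{t^d-1}$. So $\J_p(G)$ depends only on the
class of splitting fields of $G$. In particular, it is the same for $G$ and for
the semisimple part of a Levi subgroup.
\item[(J3)] The set $\J_p(G)$ can only shrink under field extensions and
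specializations. Extensions of degree prime to $p$ do not change it, and it is
empty if and only if such an extension splits $G$. It contains $1$ if and only
if $p$ divides the index of a Tits algebra.
\item[(J4)] The set $\J_p(G)$ is largest for a generic torsor. For $p=2$ the
largest sets are $\{1,3,5,9\}$ for $\E_7$ and $\{3,5,6,9,10,12,15\}$ for
$\E_8$. For strongly inner groups they are $\{3\}$ in types $\mathrm G_2$,
$\B_3$, $\D_4$, $\F$, $\E_6$, then $\{3,5\}$ in type $\D_6$, $\{3,5,6\}$ in type
$\D_7$, and $\{3,5,9\}$ in type $\E_7$. In types $\A_1$, $\D_4$, $\D_5$ all
$d_i$ are $1$ or $3$. For $p=3$ the largest set is $\{4\}$ for $\E_7$ and for
strongly inner $\E_6$. For $p=5$ it is $\{6\}$ for $\E_8$.
\item[(J5)] In types $\E_7$ and $\E_8$, if $\J_2(G)$ contains $6$ or $9$, then
it contains $5$. If it contains $5$, then it contains $3$.
\end{itemize}

\begin{lem}\label{deg2}
Let $p=2$, and let $x\in\CH(\BZ)\otimes\zz_{(2)}$ be a homogeneous lift of
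$\prod e_{d_i}^{2^{j_i}-1}$. If $2x\in\CHO(Z)\otimes\zz_{(2)}$, then $G$ splits
over an extension of degree not divisible by $4$.
\end{lem}
\begin{proof}
By (J1) there is a rational cycle $y$ such that $xy$ has odd degree. Then $2xy$
is a rational zero-cycle of degree $2$ modulo $4$.
\end{proof}

Now let $G$ be of type $\E_7$, with weight lattice $\mathrm P$. Let
$\kappa\in S^2(\mathrm P)$ be the basic invariant of the Weyl group. Let
$\kappa'\in S^3(\mathrm P)$ be a lift of $S^1\kappa$, where $S^1$ is the
derivation of $S(\mathrm P)/2$ which squares every weight.

\begin{lem}\label{kappa}
In $\CH(\BZ)$ we have $c(\kappa)=0$ and $c(\kappa')=2x_3$, where $x_3$ is a
lift of $e_3$.
\end{lem}
\begin{proof}
Invariants of positive degree vanish in $\CH(\BZ)$. So $c(\kappa)=0$, and
$c(\kappa')$ is divisible by $2$. Restrict to the variety of complete flags of
the Levi subgroup $\Spin_{12}$. Let $\sigma_i$ be the elementary symmetric
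functions in its standard weights $t_1,\dots,t_6$. Then $\sigma_1=2\omega$ for a
weight $\omega$, and $\kappa$ restricts to
$\frac12\sum t_i^2=2\omega^2-\sigma_2$. Hence $\kappa'$ restricts to
$\sigma_1\sigma_2+\sigma_3\equiv\sigma_3$ modulo $2$. So $c(\kappa')/2$
restricts to $\pm z_3$ plus a characteristic class. Its image in
$\Ch^3(\Spin_{12})$ is non-zero.
\end{proof}

\begin{dfn}
For $G$ of type $\E_7$ put $\eps(G)=1$ if the finite group
$\CH^4(\BZ)/\CHO^4(Z)$ has an element of order $4$, and $\eps(G)=0$ otherwise.
\end{dfn}

By a transfer argument, $\eps(G)$ does not change under extensions of odd
degree, and it vanishes if a quadratic extension splits $G$. The property
$\eps(G)=0$ is preserved by field extensions and specializations.

\begin{lem}\label{epsilon}
Let $G$ be of type $\E_7$, and take coefficients in $\zz_{(2)}$.
\begin{enumerate}
\item If $\eps(G)=1$, then $1,3\in\J_2(G)$ and $\CHO^i(Z)=\mathcal C^i$ for
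$i\le4$.
\item If $\eps(G)=0$ and $\J_2(G)\subset\{1,3\}$, then $G$ splits over an
extension of degree not divisible by $4$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Lambda=\CH(\BZ)$. By (J1) and Nakayama's lemma, the elements
$1,x_1,x_3,x_1x_3$ generate $\Lambda$ over $\mathcal C$ in codimensions $\le4$.
The root lattice has index $2$ in $\mathrm P$, so $2x_1\in\mathcal C$.

Lemma~\ref{kappa} gives $2x_3\in\mathcal C[x_1]$. Since
$x_1^2\in\mathcal C+\mathcal Cx_1$, we get $2x_3=a+bx_1$ with
$a,b\in\mathcal C$. By (J1), $b=2y$ for some $y\in\Lambda^2$. As
$\Ch^2(G_0)=0$, we may replace $x_3$ by $x_3-yx_1$. Then $2x_3\in\mathcal C$.
Part 2 now follows from Lemma~\ref{deg2}. Moreover,
$$2\Lambda^i\subset\mathcal C\ \ (i\le3),\qquad
2\Lambda^4\subset\mathcal C+\zz_{(2)}\cdot2x_1x_3,\qquad
4\Lambda^4\subset\mathcal C.$$

Let $\eps(G)=1$. Then $2x_1x_3$ is not rational. Hence $x_1$ is not rational,
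which means that $1\in\J_2(G)$. If $e_3$ had a rational lift $x_3'$, then the
rational cycle $2x_1x_3'$ would be congruent to $2x_1x_3$ modulo $\mathcal C$.
So $3\in\J_2(G)$. Now (J1) gives $\CHO^i(Z)\subset\mathcal C^i+2\Lambda^i$ for
$i\le4$, and the displayed inclusions finish the proof.
\end{proof}

The next result says that these invariants survive over $k(X_\Theta)$ whenever
they can. Formula~(\ref{reduction}) is a special case of the description of
cycles on products in \cite{CM06} and \cite{GPS16}; compare also \cite{PS12}.

\begin{prop}\label{persist}
Let $G$ be an exceptional group of inner type. Consider one of the conditions
$$d_i\in\J_p(G);\qquad 6\in\J_2(G)\text{ in type }\E_8;\qquad
\eps(G)=1\text{ in type }\E_7.$$
Suppose that it holds for some inner group $G'$ of the same type, over any
field, for which all vertices of $\Theta$ are circled. Then it holds for $G$ if
and only if it holds for $G_{k(X_\Theta)}$.
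\end{prop}
\begin{proof}
Only the passage from $k$ to $F=k(X_\Theta)$ needs a proof. Consider the
closures of the $G$-orbits in $Z\times X_\Theta$. On every fibre over $Z$ they
restrict to the Schubert varieties of a split form of $X_\Theta$. By
Lemma~\ref{fibr} they generate $\CH(Z\times X_\Theta)$ over $\CH(Z)$. The
restriction $\CH(Z\times X_\Theta)\to\CH(Z_F)$ is onto. Therefore
\begin{equation}\label{reduction}
\CHO(Z_F)=\sum_w\CHO(Z)\cdot[\overline{PwB}/B],
\end{equation}
where $P\subset G_0$ is the standard parabolic subgroup of type $\Theta$ and $w$
runs over the Weyl group. The Schubert classes on the right do not depend on
$G$.

For $G'$ the corresponding function field is purely transcendental. So these
Schubert classes are rational on the variety $Z'$ of complete flags of $G'$.
Thus $\CHO(Z_F)$ lies in the subring generated by $\CHO(Z)$ and $\CHO(Z')$.

If the images of these two rings in $\Ch^{d_i}(G_0)$ are decomposable, then so
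is the image of the subring they generate. The same argument applies to the
vanishing of the images in degrees $1,\dots,6$. Finally, let
$\eps(G)=\eps(G')=1$. By Lemma~\ref{epsilon} both rings coincide with
$\mathcal C$ in codimensions $\le4$ after localization at $2$. Hence so does
$\CHO(Z_F)$, and $\eps(G_F)=1$.
\end{proof}

\section{Strongly inner groups of type $\E_7$}\label{sece7}

In this section $G$ is strongly inner of type $\E_7$, the group $G_0$ is simply
connected, and $p=2$. We put $X=X_1$ and $Y=X_7$, so that $\dim X=33$ and
$\dim Y=27$.

The variety $Y$ lies in $\pp^{55}$; let $h$ be its hyperplane class. The fibres
of $X_{1,7}\to X$ are $10$-dimensional quadrics in $Y$. They are given by a
quadratic form, with values in a line bundle, on a subbundle
$\mathcal E\subset\OO_X^{56}$ of rank $12$. If $Q$ is the fibre over a rational
point, then the inclusion $Q\subset Y$ is a split monomorphism of motives
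\cite{CGM05}. The fibres of $X_{1,7}\to Y$ and of $X_{6,7}\to Y$ are Cayley
planes, of dimension $16$. The latter parametrize the lines on $Y$ through a
given point.

In characteristic $0$ parts (a) and (b) of the next theorem follow from
\cite[Table~10B]{GPS16} and Proposition~\ref{known}(2). The proof given here is
different and works over every field. Part (c) is needed for the kernel $\E_7$
in type $\E_8$, so we prove it as well.

\begin{thm}\label{e7}
Let $G$ be a strongly inner group of type $\E_7$ over a field $k$.
\begin{itemize}
\item[(a)] $Y(k)\ne\emptyset$ if and only if $5\notin\J_2(G)$.
\item[(b)] $X$ has a point of odd degree if and only if $9\notin\J_2(G)$.
\item[(c)] $X(k)\ne\emptyset$ if and only if $9\notin\J_2(G)$ and
$4\notin\J_3(G)$.
\end{itemize}
\end{thm}

The conditions are necessary by (J2)--(J4). For the converse we may assume
throughout that $9\notin\J_2(G)$, by (J5). The plan is as follows. We apply
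$\Phi$ to a torsion cycle of codimension $2$ on $Z$ and obtain a rational cycle
of codimension $17$ on $Y$. This leads either to a point of odd degree on $Y$
or to a $1$-cycle with $\eta=1$. The Cayley planes over such a $1$-cycle produce
a point of odd degree on $X$. For (c) we map a conic to $Y$ and lower its
degree.

\medskip

We have $\Ch(G_0)=\ff_2[e_3,e_5,e_9]/(e_3^2,e_5^2,e_9^2)$, with $S^2e_3=e_5$ and
$S^4e_5=e_9$ (see \cite{Kc85}, \cite[Ch.~VII]{MiT}). The generators are
primitive for degree reasons, and $S$ preserves primitive elements. Hence
$Se_3=e_3+e_5$, $Se_5=e_5+e_9$ and $Se_9=e_9$.

Let $V=E/P$. As in \cite{PS21}, the action of $G_0$ gives a ring homomorphism
$\rho\colon\Ch(\BV)\to\Ch(G_0)\otimes\Ch(\BV)$. Let $\partial_d(y)$ be the
coefficient of $e_d$ in $\rho(y)$. The maps $\partial_3,\partial_5,\partial_9$
are derivations. They kill divisors and commute with the push-forward along
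$\pi\colon Z\to V$. Since $\rho$ commutes with $S$,
\begin{equation}\label{comm}
\partial_3S=S\partial_3,\qquad\partial_5S=S(\partial_5+\partial_3),\qquad
\partial_9S=S(\partial_9+\partial_5).
\end{equation}
If $y$ is rational, then pulling it back along $E\times G_0/P\to E/P$ shows that
$\rho(y)\in R(E)\otimes\Ch(\BV)$. So rational cycles are killed by $\partial_d$
for all $d\in\J_2(G)$. For $V=Z$ the converse holds too, by (J1) and a count of
dimensions.

Let $x_3$ be the class from Lemma~\ref{kappa}. Let $x_5$ and $x_9$ be the
components of $S^{-1}x_3$ of codimensions $5$ and $9$. By~(\ref{comm}), each
$\partial_d$ sends $S^{-1}x_3$ to $1$. Hence $\partial_ix_j=\delta_{ij}$ for
$i,j\in\{3,5,9\}$, and all the $\partial_d$ kill the other components of
$S^{-1}x_3$.

\begin{clm}\label{symm}
Let $z\in\ChO(Z)$ be homogeneous, and let $\pi_*(x_3z)$ have codimension $d$ in
$\BY$. Then the components of $S\pi_*((x_3+x_5)z)$ of codimension at least
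$2d-1$ are rational.
\end{clm}
\begin{proof}
Let $\theta=c(\kappa)\in\Ch^2(Z)$. By Lemma~\ref{kappa}, $\theta\in N(Z)$ and
$\delta(S\theta)=x_3$. So $\Phi(\theta)=S^{-1}x_3$, which equals $x_3+x_5$
modulo rational cycles because $9\notin\J_2(G)$. Lift $z$ to $\Ch(Z)$ and apply
Lemma~\ref{phi} to the cycle $\pi_*(\theta z)$ of codimension $d-1$.
\end{proof}

It is known that $\Ch(\BY)=\ff_2[h,s,t]/(h^{14},s^2,t^2)$, with $s$ of
codimension $5$ and $t$ of codimension $9$ \cite{CMP08}. Any indecomposable
element of codimension $9$ can serve as $t$. For the next claim compare
\cite[\S8]{PS21}.

\begin{clm}\label{ring}
One can take $t=S^4s$. Then
$$\partial_3s=h^2,\quad\partial_5s=1,\qquad
\partial_3t=0,\quad\partial_5t=h^4,\quad\partial_9t=1.$$
The cycle $g=h^8t+h^{12}s$ is the only non-zero element of $\Ch^{17}(\BY)$
killed by $\partial_5$, and $S^8t=g$.
\end{clm}
\begin{proof}
The Chow ring of a fibre of $\BZ\to\BY$ is generated modulo $2$ in codimensions
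$1$ and $3$. So the generator $e_5$ comes from $\BY$, that is,
$\partial_5s=1$.

The restriction to a split quadric $\BQ\subset\BY$ is onto. Hence $s$ restricts
to the class $l_5$ of a $5$-dimensional linear subspace. On $\BQ$ we have
$S^2l_5=\binom62l_3\ne0$ and $h^7=0$. Therefore $S^2s\in h^2s+\ff_2h^7$, and
(\ref{comm}) gives $\partial_3s=\partial_5S^2s=h^2$.

The derivatives of $S^4s$ now follow from (\ref{comm}). In particular
$\partial_9S^4s=1$, so $S^4s$ is indecomposable. The group $\Ch^{17}(\BY)$ has
basis $h^8t,h^{12}s$, and $\partial_5$ sends both elements to $h^{12}$. Finally,
(\ref{comm}) gives $\partial_5S^8t=0$ and $\partial_9S^8t=h^8\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{e7}(a)]
Let $5\notin\J_2(G)$. Then $x_5$ is rational. The map $\pi_*$ is onto over a
splitting field, so by (J1) we can write $s=\pi_*(x_3z+z')$ with $z,z'$
rational. Claim~\ref{symm} with $d=5$ shows that $t=S^4s$ is rational. Then
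$h\cdot t\cdot S^8t=h^{13}st=\pt$ is rational. It remains to apply
Proposition~\ref{known}(2).
\end{proof}

We turn to (b). If $Y$ has a rational point, then $X$ has a point of odd
degree, since an Albert algebra becomes reduced over a cubic extension. So by
(a) and (J5) we may assume that $\J_2(G)=\{3,5\}$. Put $F=k(X)$. Applying
Proposition~\ref{persist}, with $G'$ induced from a generic $\Spin_{12}$-torsor,
we get $5\in\J_2(G_F)$. Hence neither $Y$ nor $Y_F$ has a point of odd degree.

\begin{clm}\label{grat}
The cycle $g$ is rational.
\end{clm}
\begin{proof}
Write $st=\pi_*(x_3x_5z+x_3z'+x_5z''+z''')$ with $z,z',z'',z'''$ rational and
homogeneous. Applying $\partial_3\partial_5$ we get
$\pi_*z=\partial_3(t+h^4s)=h^6$.

The cycles $u=\pi_*(x_3z)$ and $v=\pi_*(x_5z)$ have codimensions $9$ and $11$,
and $\partial_5u=0$, $\partial_5v=h^6$. By Claim~\ref{symm} the cycle
$S^8u+S^6v$ is rational. By (\ref{comm}) its image under $\partial_9$ is the
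component of codimension $8$ of $S(\partial_9u+\partial_9v+h^6)$. The first two
terms have codimensions $0$ and $2$, so they contribute nothing. The third gives
$\binom62h^8\ne0$. Thus $S^8u+S^6v$ is non-zero. Being rational, it is killed by
$\partial_5$, so it equals $g$.
\end{proof}

\begin{clm}\label{curve}
There is a $1$-cycle $\tau\in N(Y)$ with $\deg\Phi(\tau)=1$.
\end{clm}
\begin{proof}
Let $\gamma\in\Ch^{17}(Y)$ be a lift of $g$. Let $Q\subset Y_F$ be the quadric
over the generic point of $X$, and let $\psi$ be a correspondence from $Y_F$ to
$Q$ which is left inverse to the inclusion. The class $[\BQ]\in\Ch^{17}(\BY)$ is
non-zero and $F$-rational, so it equals $g$. Therefore
$\nu=\gamma_F-[Q]$ lies in $N(Y_F)$.

The cycle $\psi_*\nu\in N(Q)$ has codimension $0$, so it is zero. By
Lemma~\ref{phi}, $\psi_*\Phi(\nu)$ is rational. Also $\psi^*(h^3)=h^3$, because
$\psi^*$ is injective and $\Ch^3(\BY)=\ff_2h^3$. Since $Q$ has no points of odd
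degree,
$$\eta(h^3\nu)=\deg\bigl(h^3\Phi(\nu)\bigr)
=\deg\bigl(h^3\psi_*\Phi(\nu)\bigr)=0.$$
Hence $\eta(h^3\gamma)=\eta(h^3[Q])$. On $Q$ we have $c(-T_Q)=(1+h)^{-12}$
modulo $2$ and $\deg h^{10}=2$. So this number is the coefficient of $h^7$ in
$(1+h)^{-9}$, which is $\binom{15}7\equiv1$.

Put $\tau=S_6(h^3\gamma)$. The group $\Ch_1(\BY)$ is spanned by the class of a
line, and $h\tau$ has even degree. So $\tau\in N(Y)$, and Lemma~\ref{eta} gives
$\deg\Phi(\tau)=1$.
\end{proof}

A cycle of codimension $17$ on $\BX$ with $S^{16}=\pt$ was found by computer in
\cite[\S6]{PS07}. Here is a geometric source of such a cycle.

\begin{clm}\label{cayley}
Let $M\subset\BX$ be the Cayley plane over a point of $\BY$. Then
$S^{16}[M]=\pt$.
\end{clm}
\begin{proof}
We must show that $c_{16}$ of the normal bundle of $M$ has odd degree. This can
be checked over $\mathbb C$. The variety $\BX$ is the projectivized minimal
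nilpotent orbit. Its contact distribution $\mathcal D\subset T_{\BX}$ has rank
$32$, quotient $\OO(1)$, and an $\OO(1)$-valued symplectic form. At a point
$[e]$ it consists of the tangent directions which commute with $e$.

The variety $M$ lies in the projectivization of the abelian nilradical of a
parabolic subalgebra of type $7$. So $M$ is tangent to $\mathcal D$, and since
$\dim M=16$, it is Legendrian. Its normal bundle is therefore an extension of
$\OO(1)$ by $\Omega^1_M(1)$. It has the same Chern classes as the bundle of
first jets of $\OO(1)$. The class $c_{16}$ of the jet bundle computes the degree
of the dual variety of $M\subset\pp^{26}$ \cite[Ch.~2]{GKZ}. This dual variety
is the cubic norm hypersurface, so the degree is $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{e7}(b)]
Pull the cycle $\tau$ of Claim~\ref{curve} back to $X_{1,7}$ and push it forward
to $X$. We obtain a cycle $\tau'\in N(X)$ of codimension $16$. Since
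$\Phi(\tau)$ is the sum of $\pt$ and a $1$-cycle, $\Phi(\tau')=[M]+y$ with
$y\in\Ch^{16}(\BX)$. By Lemma~\ref{phi} the component of $S\Phi(\tau')$ of
codimension $33$ is rational. It equals $S^{16}[M]+S^{17}y=\pt$.
\end{proof}

It remains to prove (c). By (b) and (J3), we are given that $X$ has a point of
odd degree and that $G$ splits over an extension of degree prime to $3$. By
Remark~\ref{lift} we may assume that $\mathrm{char}\,k=0$. By
Proposition~\ref{known}(1), the vertices $1$ and $6$ are circled over every
field over which $Y$ has a point.

\begin{clm}\label{conic}
There is a morphism from a smooth conic to $Y$.
\end{clm}
\begin{proof}
Let $L/k$ be an extension of odd degree with $X(L)\ne\emptyset$. Let $q$ be the
quadratic form on the fibre of $\mathcal E$ at an $L$-point, and $\varphi$ the
form on its generic fibre. Any two points of $X$ over a field are conjugate, so
$\varphi_{L(X)}\simeq aq$ for some $a\in L(X)^\times$. Put
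$b=N_{L(X)/k(X)}(a)$.

We show that $b\varphi$ is unramified at every prime divisor $D$ of $X$. Write
$\varphi\simeq u\varphi_0$ with $\varphi_0$ regular at $D$. If the reduction of
$\varphi_0$ is hyperbolic, there is nothing to prove. Otherwise consider a
divisor $D'$ of $X_L$ over $D$ with $v_{D'}(ua)$ odd. Comparing residues in
$\varphi_0\simeq uaq$ shows that the reduction of $\varphi_0$ becomes hyperbolic
over $k(D')$. By Springer's theorem $[k(D'):k(D)]$ is even. Hence the norm of
$ua$ has even valuation at $D$, and so does $ub$.

The variety $X_L$ contains an open affine space, so the unramified Witt class
$(b\varphi)_{L(X)}$ comes from $L$. Apply a Scharlau transfer for $L/k$ which
sends $\langle1\rangle$ to $\langle1\rangle$. It shows that the Witt class of
$b\varphi$ comes from $k$. Anisotropic forms over $k$ stay anisotropic over
$L(X)$. So $b\varphi\simeq q'_{k(X)}$ for a $12$-dimensional form $q'$ over $k$.

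Let $C$ be a smooth plane section of the quadric of $q'$. Then $q$ is isotropic
over $L(X)(C)$, and hence over $L(C)$. So $Y$ has an $L(C)$-point. By
Proposition~\ref{known}(2) it has a $k(C)$-point.
\end{proof}

The following reduction of degree is modelled on the proofs that function
fields of conics are excellent; see \cite{MT16}.

\begin{proof}[Proof of Theorem~\ref{e7}(c)]
Suppose that $X(k)=\emptyset$. Then neither $X$ nor $Y$ has a point over an
iterated Laurent series field over $k$. Call $d$ {\it admissible} if over such a
field there is a morphism $f\colon C\to Y$ from a smooth conic with
$\deg f^*\OO(1)=d$. Admissible numbers exist by Claim~\ref{conic}. They are
positive and even, since $Y$ and $C$ have no rational points. For even $m$ let
$\OO(m)$ be the line bundle of degree $m$ on $C$.

We first put $f$ in general position. The scheme of morphisms $C\to Y$ is
smooth. Geometrically, $f$ defines a bundle under a parabolic subgroup of type
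$7$, and hence under its Levi quotient. Let $\mathfrak p_f$ and $\mathfrak l_f$
be the adjoint bundles. The exact sequence
$0\to\mathfrak p_f\to\mathfrak g\otimes\OO\to f^*T_Y\to0$ shows that
$H^0(f^*T_Y)\to H^1(\mathfrak p_f)\to H^1(\mathfrak l_f)$ is onto. So the family
of Levi bundles is versal, and its general member is rigid \cite{Ra83}. After
adjoining one more Laurent variable we may assume that the Levi bundle of $f$ is
rigid. Geometrically it is then induced by a cocharacter whose $\E_6$-component
is zero or minuscule.

Since $\deg f^*T_Y=18d$, there are three possible splitting types:
$$
\begin{array}{lll}
d\equiv0\bmod6:&\OO(n)^{27},&n=2d/3;\\
d\equiv4\bmod6:&\OO(n)\oplus\OO(n-1)^{16}\oplus\OO(n-2)^{10},&n=(2d+4)/3;\\
d\equiv2\bmod6:&\OO(n)^{10}\oplus\OO(n-1)^{16}\oplus\OO(n-2),&n=(2d+2)/3.
\end{array}
$$
In each case the subbundle of maximal slope is defined over the ground field.

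In the first two cases $f^*T_Y$ has a subbundle $\OO(n)$ whose fibres are
tangent to lines on $Y$. In the second case it is the subbundle of maximal
slope, whose fibres are highest weight lines. In the first case the bundle of
Cayley planes in $\pp(f^*T_Y)=\pp^{26}\times C$ is constant. Its fibre has a
point over the residue field of a point of degree $2$ on $C$, since the vertex
$6$ is circled there. By Proposition~\ref{known}(1) the fibre has a rational
point, which gives the subbundle.

These lines form a bundle $\pp(\mathcal W)\subset Y\times C$, where
$\mathcal W$ is an extension of $\OO(n-d)$ by $\OO(-d)$. The number $m=d-n/2$ is
even, and $\mathcal W(m)$ has degree $0$. So $\mathcal W(m)$ has a non-zero
section, which defines a morphism $C\to Y$ of degree at most $m$. Thus there is
an admissible number not exceeding $2d/3$ in the first case, and $(2d-2)/3$ in
the second.

In the third case attach a line to $C$ at a point of degree $2$. The stack of
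stable maps of genus $0$ to $Y$ is smooth, and the maps with smooth source are
dense in it \cite{FP97}. So $d+2$ is admissible. By the second case there is an
admissible number not exceeding $(2d+2)/3$.

It follows that the least admissible number is $d=2$, and then $n=2$. The fibres
of $\OO(2)^{10}\subset f^*T_Y$ are the tangent spaces of a family of quadrics in
$Y$. This family is a morphism $f_1\colon C\to X$. The quadratic bundle
$f_1^*\mathcal E$ contains the isotropic line bundle $\mathcal L=f^*\OO(-1)$.
It has the same slope as
$\mathcal L^\perp/\mathcal L=\OO(2)^{10}\otimes\mathcal L$, namely $0$. As
$\det\mathcal E^\vee$ is ample, $f_1$ is constant. So $X$ has a rational point,
a contradiction.
\end{proof}

\section{Index of groups of inner type}

\begin{thm}\label{main}
Let $G$ be a group of inner type $\F$, $\E_6$, $\E_7$ or $\E_8$ over an
arbitrary field $k$. The table lists all Tits indices of these types which are
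neither split nor anisotropic. An index belongs to $\Omega(G)$ if and only if
$G$ satisfies the condition in its row.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Type&$\Theta$&Kernel&Condition\\
\hline
$\F$&$4$&$\B_3$&$3\in\J_2$\\
\hline
$\E_6$&$1,6$&$\D_4$&$3\in\J_2$\\
&$2,4$&$2\A_2$&$1\in\J_3$\\
\hline
$\E_7$&$1,3,4,6$&$3\A_1$&$1\in\J_2$\\
&$1,6,7$&$\D_4$&$3\in\J_2$\\
&$1,6$&$\D_4\times\A_1$&$1\in\J_2$ and $3\in\J_2$\\
&$6$&$\D_5\times\A_1$&$\eps=1$\\
&$1$&$\D_6$&$5\in\J_2$\\
&$7$&$\E_6$&$4\in\J_3$\\
\hline
$\E_8$&$1,6,7,8$&$\D_4$&$3\in\J_2$\\
&$1,8$&$\D_6$&$5\in\J_2$\\
&$1$&$\D_7$&$6\in\J_2$\\
&$7,8$&$\E_6$&$4\in\J_3$\\
&$8$&$\E_7$&$9\in\J_2$, or both $5\in\J_2$ and $4\in\J_3$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
We first prove the following statement for each row.

\smallskip
\noindent$(*)$ {\it If all vertices of $\Theta$ are circled, then the index of
$G$ equals $\Theta$ if and only if the condition holds.}
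\smallskip

Let $H$ be the semisimple part of a Levi subgroup of type $\Theta$. Then
$\J_p(H)=\J_p(G)$, and the index equals $\Theta$ if and only if $H$ is
anisotropic. We use (J3) and (J4) without further mention.

{\it Kernels $\B_3$ and $\D_4$.} The group $H$ is the spin group of a $3$-fold
Pfister form or of its pure part. It is either split or anisotropic, and an
extension of odd degree does not change this. Also $\J_2(H)\subset\{3\}$.

{\it Kernels $2\A_2$ and $3\A_1$.} The factors of $H$ are given by algebras of
degree $3$, respectively $2$, which represent the Tits algebra of $G$ up to
sign. They are anisotropic if and only if this algebra is non-trivial.

{\it Kernel $\E_6$.} Here $H$ is strongly inner. If it is isotropic, then a
quadratic extension splits it, so $\J_3(H)=\emptyset$. The converse follows from
Proposition~\ref{known}(1).

{\it Kernel $\D_4\times\A_1$.} Each larger index has $\J_2\subset\{1\}$ or
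$\J_2\subset\{3\}$. Conversely, let $H$ be anisotropic. It is given by a
quaternion division algebra $A$ and an anisotropic $8$-dimensional form $q$ with
trivial discriminant and Clifford invariant $[A]$. In particular,
$1\in\J_2(G)$. If $3\notin\J_2(G)$, then $\J_2$ becomes empty over the function
field of the conic of $A$, so $q$ becomes hyperbolic there. Then $q$ is the
product of the norm form of $A$ and a binary bilinear form
\cite[Corollary~23.6]{EKM}. Its Clifford invariant is trivial, a contradiction.

{\it Kernel $\D_5\times\A_1$.} Each larger index contains $1$ and $6$. By
Proposition~\ref{known}(3) such a group splits over an extension of degree at
most $2$, so it has $\eps=0$. Conversely, let $\eps(G)=0$. We have
$\J_2(G)=\J_2(H)\subset\{1,3\}$. By Lemma~\ref{epsilon}(2), $G$ splits over an
extension of degree not divisible by $4$. The factor $\D_5$ of $H$ is given by a
$10$-dimensional form with trivial discriminant. It is isotropic by
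Lemma~\ref{parity}.

{\it Kernel $\D_6$.} In type $\E_8$ we pass to the Levi subgroup of type $\E_7$,
so let $G$ be of type $\E_7$. Each larger index has $5\notin\J_2$. Conversely,
let $5\notin\J_2(G)$, so that $\J_2(G)\subset\{1,3\}$.

Over $k(X_6)$ the vertices $1$ and $6$ are circled, and hence $\eps=0$ there. By
the previous case a group with kernel $\D_5\times\A_1$ has $\eps=1$. So
Proposition~\ref{persist} applies to the set $\{6\}$ and gives $\eps(G)=0$. By
Lemma~\ref{epsilon}(2) the Tits algebra of $G$ has index at most $2$, so it is
the class of a conic $C$. The group $G_{k(C)}$ is strongly inner. By
Theorem~\ref{e7}(a) its vertices $1$ and $7$ are circled, and hence so is $6$.
Proposition~\ref{known}(4) shows that $6$ is circled over $k$.

{\it Kernel $\D_7$.} Here $H=\Spin(q)$, where $q$ is a $14$-dimensional form
with trivial discriminant and Clifford invariant. (For the $J$-invariant of such
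forms see also \cite[\S5]{QF26}.) If $q$ is isotropic, then
$\J_2(H)\subset\{3,5\}$. Conversely, suppose that $6\notin\J_2(H)$. On the
variety of complete flags of $H$ the cycles $z_1$ and $2z_i$ are rational.
By~(\ref{grass}) so are $z_2$, $z_4$ and $2z_3z_5$. In Lemma~\ref{deg2} we can
take for $x$ one of $1,z_3,z_5,z_3z_5$. So $q$ becomes hyperbolic over an
extension of degree not divisible by $4$. It is isotropic by
Lemma~\ref{parity}.

{\it Kernel $\E_7$.} The group $H$ is strongly inner. So it is isotropic if and
only if its vertex $1$ or its vertex $7$ is circled. By Theorem~\ref{e7} it is
anisotropic if and only if $5\in\J_2$ and, in addition, $9\in\J_2$ or
$4\in\J_3$. By (J5) this is the condition in the table.

\smallskip
This proves $(*)$. By (\ref{generic}), $\Theta\in\Omega(G)$ if and only if the
condition holds for $G_{k(X_\Theta)}$. To return to $k$ we apply
Proposition~\ref{persist} to each clause of the condition. In every row but the
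last we take for $G'$ a group with index $\Theta$, which satisfies the condition
by $(*)$. In the last row we take a group induced from a generic torsor under
the simply connected group $\E_7$, a group with kernel $\D_6$, and a group with
kernel $\E_6$.
\end{proof}

\section{Index of groups of type ${}^2\E_6$}

Let $G$ be of type ${}^2\E_6$. Let $K/k$ be the quadratic extension over which
$G$ becomes inner, and $A\in\mathrm{Br}(K)$ its Tits algebra. The inner indices
in $\Omega(G)$ form the set $\Omega(G_K)$, to which Theorem~\ref{main} applies.

For the outer indices we use the invariant $b(G)\in H^3(k,\zz/4(2))$ of
\cite{DCG17}. If $A=0$, it is the $2$-primary part of the Rost invariant, up to
sign. We say that $b(G)$ is {\it pure} if it becomes a symbol, possibly zero, in
$H^3(-,\zz/2)$ over an extension of odd degree.

\begin{thm}\label{outer}
Let $G$ be a group of type ${}^2\E_6$ over an arbitrary field. An outer index
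which is neither quasi-split nor anisotropic belongs to $\Omega(G)$ if and only
if the condition in its row holds.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\Theta$&Kernel&Condition\\
\hline
$2,4$&$R_{K/k}\A_2$&$A\ne0$\\
$1,2,6$&${}^2\A_3$&$b(G)\ne0$\\
$1,6$&${}^2\D_4$&$b(G)_K\ne0$\\
$2$&${}^2\A_5$&$b(G)$ is not pure, or both $b(G)\ne0$ and $A\ne0$\\
\hline
\end{tabular}
\end{center}
\end{thm}

We use three results on the Rost invariant $r$.
\begin{itemize}
\item It has trivial kernel for quasi-split simply connected groups of types
$\E_6$ and $\E_7$ \cite{Ga01}, \cite{Gi00}.
\item For a strongly inner group of type $\E_7$, the vertex $7$ is circled if
and only if $6r=0$ and $3r$ is a symbol in $H^3(k,\zz/2)$
\cite[Theorem~10.10]{GPS16}.
\item Let $G$ be isotropic of type ${}^2\E_6$ with $A=0$. If $r=0$, then $G$ is
quasi-split. Otherwise its index is $\{1,2,6\}$ if $r$ is a symbol killed by
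$K$, it is $\{1,6\}$ if $r$ is a symbol not killed by $K$, and it is $\{2\}$ if
$r$ is not a symbol \cite[Proposition~2.3]{GP07}.
\end{itemize}

\begin{lem}\label{descent}
Let $F=k(X_2)$. If $b(G)_F$ is zero, respectively pure, then so is $b(G)$.
\end{lem}
\begin{proof}
After an extension of odd degree, $G$ is the twist of a quasi-split simply
connected group by a torsor under that group. The quasi-split group embeds, with
Rost multiplier $1$, in the split simply connected group $G'_0$ of type $\E_7$
\cite[Proposition~3.6]{Ga01}. (In any characteristic it is the derived
centralizer of the norm one torus of $K/k$ in the subgroup $\SL_2$ with coroot
$2\omega_7^\vee$.) Let $E'$ be the induced $G_0'$-torsor and $G'$ the twisted
group. By the results just quoted and Theorem~\ref{e7}(a), $b(G)=0$ if and only
if $3\notin\J_2(G')$, and $b(G)$ is pure if and only if $5\notin\J_2(G')$. The
ring $R(E')$ is the image of $\Ch(E')\to\Ch(G_0')$. We must show that it does
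not grow in codimensions $\le5$ when we pass to $F$.

The group $G$ is quasi-split over the residue field of every point of $E'$. Over
such a field $\CH(X_2)$ is spanned by norms from $K$ and by the Schubert classes
fixed by the diagram automorphism. The Schubert classes of codimension $i\le5$
correspond to the roots of height $11-i$. The fixed ones are
$$122321,\quad112321,\quad112221,\quad111211,\quad111111,$$
of codimensions $0,1,2,4,5$. Let $h$ be the class of codimension $1$, which is
defined over $k$, and $y$ the class of codimension $4$. By Chevalley's formula
these five classes are $1,h,h^2,y,hy$ modulo norms.

Choose $z\in\CH^4(E'\times X_2)$ which restricts to $y$ on the generic fibre
over $E'$, and hence, by specialization, on all fibres. By Lemma~\ref{fibr} the
classes $1,h,h^2,z,hz$ generate $\CH(E'\times X_2)$ over $\CH(E')$ in
codimensions $\le5$, modulo norms. Consider the composition
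$$\Ch(E'\times X_2)\to\Ch(E'_F)\to\Ch(G_0'),$$
whose first arrow is onto. It kills $h$ and the norms. It kills $z$ because
$\Ch^4(G'_0)=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outer}]
The weights $\omega_2$ and $\omega_4$ lie in the root lattice. So
$\mathrm{Br}(K)$ injects into $\mathrm{Br}(K(X_{2,4}))$ \cite{MT95}. When $2$
and $4$ are circled, the Levi subgroup is given by an algebra of degree $3$ in
the class $\pm A$. This proves the first row.

Over $k(X_{1,6})$ we have $A=0$. The index there is $\{1,6\}$ if and only if
$b(G)$ survives over $K(X_{1,6})$, that is, if and only if
$\D_4\in\Omega(G_K)$. By Theorem~\ref{main} this means $3\in\J_2(G_K)$, which is
equivalent to $b(G)_K\ne0$.

For the remaining two rows we may replace $k$ by $k(X_2)$, by (\ref{generic})
and Lemma~\ref{descent}. Then the Levi subgroup of type ${}^2\A_5$ is given by a
unitary involution on an algebra of degree $6$ in the class $\pm A$.

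If $A=0$, the involution is adjoint to a hermitian form. By Springer's theorem
the index of $G$ does not change under extensions of odd degree. So it equals
$\{2\}$ if and only if $b(G)$ is not pure. If $A\ne0$, the index is $\{2,4\}$ or
$\{2\}$, according as the involution is hyperbolic or not. By \cite{BL90} this
can be tested over an extension of odd degree which kills $A$. There the
involution is hyperbolic if and only if $G$ is quasi-split, that is, if and only
if $b(G)=0$. This proves the last row.

The index $\{1,2,6\}$ requires $b(G)\ne0$. Conversely, let $b(G)\ne0$, and kill
$A$ by an extension of odd degree. Then the index is $\{1,2,6\}$ or $\{2\}$. In
the second case the trace form of the hermitian form is anisotropic of dimension
$12$. It is not similar to a Pfister form, so over the function field of its
quadric it is isotropic but not hyperbolic. There the index of $G$ is
$\{1,2,6\}$.
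\end{proof}

\section{Higher Tits indices of groups of types $\E_7$ and $\E_8$}

We finish with the analogue for $\E_7$ and $\E_8$ of the table given in
\cite{PS07} for $\F$ and ${}^1\E_6$.

\begin{thm}\label{lists}
Let $G$ be an anisotropic group of type $\E_7$ or $\E_8$. Then $\Omega(G)$
consists of $1$, the type of $G$, and the following kernels. In type $\E_7$ one
adds $\E_6$ to the row if and only if $4\in\J_3(G)$.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
&$\J_2\cap\{1,3,5\}$&$\eps$&Kernels\\
\hline
$\E_7$&$\{3,5\}$&$0$&$\D_4,\ \D_6$\\
&$\{1\}$&$0$&$3\A_1$\\
&$\{1,3\}$&$0$&$3\A_1,\ \D_4,\ \D_4\times\A_1$\\
&$\{1,3\}$&$1$&$3\A_1,\ \D_4,\ \D_4\times\A_1,\ \D_5\times\A_1$\\
&$\{1,3,5\}$&$0$&$3\A_1,\ \D_4,\ \D_4\times\A_1,\ \D_6$\\
&$\{1,3,5\}$&$1$&$3\A_1,\ \D_4,\ \D_4\times\A_1,\ \D_5\times\A_1,\ \D_6$\\
\hline
\end{tabular}

\medskip

\begin{tabular}{|l|l|l|l|}
\hline
&$\J_2\cap\{3,5,6,9\}$&$4\notin\J_3$&$4\in\J_3$\\
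\hline
$\E_8$&$\emptyset$&none&$\E_6$\\
&$\{3\}$&$\D_4$&$\D_4,\E_6$\\
&$\{3,5\}$&$\D_4,\D_6$&$\D_4,\D_6,\E_6,\E_7$\\
&$\{3,5,6\}$&$\D_4,\D_6,\D_7$&$\D_4,\D_6,\D_7,\E_6,\E_7$\\
&$\{3,5,9\}$&$\D_4,\D_6,\E_7$&$\D_4,\D_6,\E_6,\E_7$\\
&$\{3,5,6,9\}$&$\D_4,\D_6,\D_7,\E_7$&$\D_4,\D_6,\D_7,\E_6,\E_7$\\
\hline
\end{tabular}
\end{center}
Each of these $12$ sets in type $\E_7$ and $10$ distinct sets in type $\E_8$ is
attained by an anisotropic group over a field of characteristic $0$.
\end{thm}

For the existence part we need to prescribe the behaviour at different primes
independently. By the {\it $p$-type} of a torsor we mean the following data: the
set $\J_p$, the list of the varieties $X_\Theta$ having a point of degree prime
to $p$, and, for $p=2$ in type $\E_7$, the number $\eps$.

\begin{lem}\label{glue}
Let $E_2,E_3,E_5$ be $G_0$-torsors over a field $k$ of characteristic $0$. Over
some extension of $k$ there is a torsor which has the same $p$-type as $E_p$ for
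$p=2,3,5$.
\end{lem}
\begin{proof}
Let $U\to U/G_0$ be a versal torsor, with $U$ open in a representation. Let
$I_p\to U/G_0$ be the scheme of its isomorphisms with $E_p$. Choose $n_p$ prime
to $p$ and divisible by large powers of the other two primes. Let $W$ be the
variety of points $u\in U/G_0$ together with an \'etale subscheme of degree
$n_p$ in the fibre $I_{p,u}$ for each $p$. It is smooth and geometrically
irreducible. The induced torsor over $k(W)$ becomes isomorphic to $E_p$ over an
extension of degree prime to $p$.

It remains to see that $E_p$ has the same $p$-type over $k$ and over $k(W)$. By
specialization it suffices to find a point of $W$ over a $p$-special closure
$k_p$ of $k$. Take a $k$-point $u$ whose fibre in $U$ is $E_p$. Then $I_{p,u}$
has infinitely many rational points. For $l\ne p$ the variety $I_{l,u}$ has,
over $k_p$, infinitely many closed points whose degree is a fixed power of $p$.
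This power divides $n_l$. So the required subschemes exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lists}]
The rows exhaust all possibilities by (J5), Lemma~\ref{epsilon}(1) and
Theorem~\ref{e7}(a). The kernels are read off from Theorem~\ref{main}.

All torsors used below are defined over function fields of smooth
$\qq$-varieties with a rational point. Passing to the function field of a
product puts them over a common field without changing their $p$-types. So
Lemma~\ref{glue} applies. We take $E_3$ trivial or generic, which gives both
possibilities for the condition $4\in\J_3$.

In type $\E_8$ we take $E_5$ generic. This forces anisotropy, since an isotropic
group of type $\E_8$ has $\J_5=\emptyset$. The six rows are obtained by inducing
$E_2$ from a generic torsor under the split simply connected group of type $1$,
$\E_6$, $\D_6$, $\D_7$, $\E_7$ or $\E_8$ respectively.

In type $\E_7$ we take $E_5$ trivial. For each row we need a torsor $E_2$ whose
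group stays anisotropic over all extensions of odd degree. For the first and the
last row we take generic torsors under the simply connected and the adjoint
group. Both have $9\in\J_2$, which no isotropic group of type $\E_7$ has. The
second has $\eps=1$, since it specializes to a group with kernel
$\D_5\times\A_1$.

For the fifth row let $N$ be the preimage of $\{\pm1\}$ in the normalizer of a
split maximal torus, and induce $E_2$ from a generic $N$-torsor. A quadratic
extension splits it, so $\eps=0$. Conversely, every group split by a quadratic
extension comes from an $N$-torsor: intersect a general Borel subgroup with its
conjugate. So $E_2$ specializes to the compact real form, whose Tits algebra is
non-trivial. It also specializes to a strongly inner group with kernel $\D_6$,
since a $12$-dimensional form in $I^3$ is divisible by a binary form. Hence it
has $1,3,5\in\J_2$ and stays anisotropic over extensions of odd degree.

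For the three remaining rows we use the Tits construction, given by the subgroup
$\PGL_2\times\F\subset G_0$, over $\qq(a,b,c,d,e)$. Its input is the quaternion
algebra $A=(a,b)$ and the Albert algebra $H_3(O)$, where the octonion algebra
$O$ is
$$(a,b,c),\qquad(a,c,d)\qquad\text{or}\qquad(c,d,e).$$
The resulting group is compact at an ordering for which all five variables are
negative. So it stays anisotropic over extensions of odd degree. Its Tits
algebra is $A$, and over a splitting field of $A$ it has a Levi subgroup of type
$\D_4$ given by the norm form of $O$. Thus it has the same splitting fields as
$\PGL_1(A)\times\mathrm{Aut}(O)$.

By (J2), $\J_2=\{1\}$ in the first case. In the other two cases $O$ is not split
by the function field of the conic of $A$, so $\J_2=\{1,3\}$. In the second case
$\eps=0$, because adjoining $\sqrt a$ splits the group. In the third case the
difference of the pure norm forms of $O$ and $A$ is an anisotropic
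$10$-dimensional form with trivial discriminant. It is hyperbolic over every
splitting field of the group. Lemmas~\ref{parity} and~\ref{epsilon}(2) give
$\eps=1$.
\end{proof}

\begin{rem}
The last two groups constructed in the proof are anisotropic over the same
field. They have the same Tits algebra and the same $J$-invariants, but
different higher Tits indices. So $\eps$ cannot be omitted from
Theorem~\ref{main}.
\end{rem}

\end{document}
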